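\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym,a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\g}{{\gamma}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{\mathcal{B}_a}
\newcommand{\M}{\mathcal{M}_a}
\newcommand{\Cn}{\mathcal{C}_n}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\nul}{\operatorname{nul}}
\def\proof{\paragraph{Proof.}}

\title{The Albers--Tabachnikov variational problem:\\ all critical curves, their indices, and sharp inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albers and Tabachnikov asked for the closed critical curves of $\int p^a\,dt$, where $p$ is the centroaffine curvature of a symplectically convex and symplectically star-shaped curve. They proved rigidity for $a=\frac13$ and $a\in[\frac12,1]$, and analyzed the deformations of conics up to second order. We find all critical curves, for every exponent and in every dimension. In the plane we compute their Morse indices and nullities, prove the sharp bounds for the functional for every rotation number, and show that every local extremum is global. One special case is the sharp affine isoperimetric inequality $L^3\le 8\pi^2(2n-1)^2A$ for locally convex star-shaped curves of rotation number $n$. We also settle the conjecture of Albers and Tabachnikov on rounded polygons.
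\end{abstract}

\section{Introduction} \label{sec:intro}

This paper gives a global solution of a variational problem that Albers and Tabachnikov \cite{AT} modeled on the affine isoperimetric inequality. That inequality says that the equiaffine length $L$ and the area $A$ of an oval satisfy $L^3\le 8\pi^2A$.

A smooth closed curve $\g$ in $(\R^{2d},\omega)$ is \emph{symplectically star-shaped} if $\omega(\g,\g')>0$, and \emph{symplectically convex} if $\omega(\g',\g'')>0$. Such a curve has a \emph{centroaffine parameterization}, in which $\omega(\g,\g')=1$, and then $p=\omega(\g',\g'')$ is its \emph{centroaffine curvature}. The problem is to describe the critical points of
$$
\B(\g)=\int_0^T p^a\,dt,\qquad a\in\R\setminus\{0\},
$$
among curves in this parameterization with a given period $T$.

In the plane we write $[\cdot,\cdot]$ for $\omega$. There $\g''=-p\g$, the period is twice the area $A$ counted with multiplicity, and $\mathcal B_{1/3}=L$. The rotation number $n$ of the curve equals its winding number about the origin. After a dilation we have $T=2\pi n$. Let $\Cn$ be the space of plane curves of rotation number $n$ so normalized, and put
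$$
\M(\g)=\Big(\frac1T\int_0^Tp^a\,dt\Big)^{1/a}.
$$
An $n$-fold central ellipse, that is, one centered at the origin, has $p\equiv1$ and $\M=1$.

It is proved in \cite{AT} that the critical plane curves are conics if $a=\frac13$ or $a\in[\frac12,1]$; see also the thesis \cite{Se}. For the other exponents, Theorem 1 of \cite{AT} says when a multiple conic has an infinitesimal deformation among critical curves, and Theorem 2 says when the Hessian at the simple circle is definite. Non-conic critical curves are found there numerically.

Let us recall what is known from other directions. For $n=1$, $\B$ is the $L_s$ affine surface area \cite{Lu} with $s=2a/(1-a)$. In this case the sharp bound for $a\le\frac13$ is known, and Werner and Ye give a lower bound for $a>1$ with a non-explicit constant, see \cite{WY}. Sharp bounds on $\int p^a$ for the first Dirichlet eigenvalue are due to Egorov and Kondrat'ev \cite{EK}, and Zhang and Li \cite{ZL} treat the first stability zone of Hill's equation. These bounds concern a single solution and do not see that the whole curve closes up. Finally, we shall meet the apsidal angle of a power-law central force. Its monotonicity is known from the work of Andrews \cite{An}, Castelli \cite{Ca} and Rojas \cite{Ro}; see \cite{LW,No} for other geometric problems that it governs.

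\paragraph{Main results}

For $a\ne1$ put $b=\frac1{a-1}$ and $m=2b+4=\frac{4a-2}{a-1}$, and define an open interval $I_a$ by the following table. For $a=\frac13$ and $a\in[\frac12,1]$ let $I_a$ be empty.
$$
\begin{array}{c|cccc}
 & a<0 & 0<a<\frac13 & \frac13<a<\frac12 & a>1\\[.5ex] \hline
m\in & (2,4) & (1,2) & (0,1) & (4,\infty)\\
I_a & (\sqrt m,2) & (\sqrt m,m) & (m,\sqrt m) & (2,\sqrt m)
\end{array}
$$

Theorem \ref{thm:class} is the classification: apart from conics, $\Cn$ contains exactly one critical curve $\g_{k,n}$ for each integer $k$ with $k/n\in I_a$, up to $SL(2,\R)$ and shifts of the parameter. In $\R^{2d}$ the critical curves are the plane ones and their lifts to quadratic cones (Theorem \ref{thm:space}).

Theorem \ref{thm:index} gives the index and nullity of every critical plane curve, and so contains Theorems 1 and 2 of \cite{AT}. The curve $\g_{k,n}$ is always infinitesimally rigid. Its index is $2|k-2n|-1$ if $\frac13<a<\frac12$, and $2|k-2n|-2$ otherwise.

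Theorem \ref{thm:sharp} gives the sharp bounds for $\M$ on $\Cn$. For $a>1$ the minimum is attained at $\g_{2n+1,n}$ if this curve exists, and at the ellipse otherwise. For $a<\frac12$ there are three regimes: the maximum is attained at the ellipse, or at $\g_{2n-1,n}$, or the supremum is an explicit constant that is not attained. It follows that every local extremum is global, and that
\begin{equation} \label{eq:affine}
L^3\le 8\pi^2(2n-1)^2A
\end{equation}
holds on $\Cn$ with the best possible constant. Note that the $n$-fold ellipse gives only $n^2$ in place of $(2n-1)^2$.

In Section \ref{sec:answers} we apply these results to the conjecture and the questions at the end of \cite{AT}.

Besides classical Sturm theory \cite{MW}, the only result we quote in the proofs is a Lagrange multiplier rule, stated in Section \ref{sec:sharp}.

\section{Solution of the variational problem in the plane} \label{sec:plane}

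Fix $n\ge1$ and $T=2\pi n$. Call a potential $p\in L^1(\R/T\Z)$ \emph{closed} if the plane solutions of $\g''=-p\g$ with $[\g,\g']=1$ are $T$-periodic and wind $n$ times about the origin. Thus $\Cn/SL(2,\R)$ is the set of smooth positive closed potentials. The only constant closed potential is $1$.

Let $M(p)\in SL(2,\R)$ be the monodromy of $y''+py=0$ over $[0,T]$. It depends smoothly on $p\in L^1$, and the closed potentials form an open and closed subset of $\{M=\mathrm{Id}\}$. Let $x,y$ be the fundamental solutions. By variation of constants, the three independent entries of $M^{-1}dM(q)$ are, up to sign,
\begin{equation} \label{eq:dM}
\int q\,x^2\,dt,\qquad \int q\,xy\,dt,\qquad \int q\,y^2\,dt.
\end{equation}
The functions $x^2,xy,y^2$ are linearly independent. Hence the smooth closed potentials form a submanifold of codimension 3. Its tangent space consists of the functions $q$ orthogonal to $Q(\g)$ for every quadratic form $Q$ on $\R^2$.

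\begin{proposition} \label{prop:Q}
A curve $\g\in\Cn$ is critical if and only if $p^{a-1}=Q(\g)$ for a positive definite quadratic form $Q$.
\end{proposition}

\proof
The differential of $\B$ is $q\mapsto a\int p^{a-1}q\,dt$. It vanishes on the tangent space if and only if $p^{a-1}=Q(\g)$ for some $Q$. This form is positive definite because $p>0$ and $\g$ meets every ray from the origin.
\proofend

Let $a\neq1$. Write $Q(\g)=|z|^2$, where $z(t)\in\C$ is the image of $\g(t)$ under an orientation preserving linear map. Then $p=|z|^{2b}$ and
\begin{equation} \label{eq:force}
z''=-|z|^{2b}z .
\end{equation}
This is motion in the central potential $V(r)=r^{m-2}/(m-2)$; note that $m\ne2,4$. We write $z=re^{i\theta}$, and denote the angular momentum by $\ell=r^2\theta'>0$ and the energy by $E=\frac12|z'|^2+V(r)$. Equation \eqref{eq:force} has the scaling symmetry
\begin{equation} \label{eq:scale}
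z(t)\mapsto\lambda z(\lambda^bt),\qquad\lambda>0 .
\end{equation}
Conversely, since $b\ne0$, a closed orbit with $\ell>0$ and winding number $n$ has a unique rescaling of period $T$, and then $z/\sqrt\ell$ is a critical curve in $\Cn$.

Suppose that $m>0$. The effective potential $V(r)+\ell^2/2r^2$ has a single critical point, a non-degenerate minimum. Given $0<r_-<r_+$, the equations $E=V(r_\pm)+\ell^2/2r_\pm^2$ determine $E$ and $\ell>0$. So, up to rotation, time shift and scaling, the bounded non-circular orbits with $\ell>0$ are parameterized by the ratio $\rho=r_+/r_-\in(1,\infty)$ of their extreme radii. Let $\tau$ be the period of $r$, let $\phi$ be the increment of $\theta$ over this period, and put
$$
\nu=2\pi/\phi .
$$

The next lemma is known \cite{An,Ca,Ro}. We include a short proof because we need the derivative to be non-zero. The substitution in it is due to Andrews, see also \cite{LW}.

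\begin{lemma} \label{lm:angle}
Let $m>0$ and $m\ne1$. Then $d\phi/d\rho$ is non-zero and has the sign of $(m-1)(m-4)$. Moreover, $\nu\to\sqrt m$ as $\rho\to1$, and $\nu\to\min(m,2)$ as $\rho\to\infty$. Hence $\rho\mapsto\nu$ is a diffeomorphism onto $I_a$.
\end{lemma}

\proof
Put $\beta=(m+2)/3$ and $c=(\rho^\beta+1)/(\rho^\beta-1)$. Let $v$ be the constant multiple of $r^{-\beta}$ that ranges over $[c-1,c+1]$. Conservation of energy takes the form
$$
v_\theta^2=P(v):=\beta^2v^2\big(C_1v^{-2/\beta}+C_2v^{-m/\beta}-1\big),
$$
where $C_1,C_2$ are determined by $P(c\pm1)=0$, and $\phi=2\int_{c-1}^{c+1}P^{-1/2}dv$. The exponents $s=2-2/\beta$ and $2-m/\beta$ add up to 1. Therefore, as a function of $x=v-c\in[-1,1]$, $P$ satisfies
\begin{equation} \label{eq:P}
-P_{xx}+\frac{\kappa}{(c+x)^2}P=2m,\quad P|_{x=\pm1}=0,\qquad \kappa=s(s-1)=\frac{2(m-1)(m-4)}{(m+2)^2}.
\end{equation}
The homogeneous equation has the positive solution $(c+x)^s$, so the Green function is positive. The derivative $\partial_cP$ at fixed $x$ solves the same problem with right-hand side $2\kappa P/(c+x)^3$. Hence it has the sign of $\kappa$ on $(-1,1)$. The zeros of $P$ are simple, so $d\phi/dc=-\int P^{-3/2}\partial_cP\,dx$. Since $dc/d\rho<0$, the first claim follows.

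As $P$ is monotone in $c$, we may pass to limits under the integral. When $c\to\infty$, \eqref{eq:P} gives $P\to m(1-x^2)$, so $\phi\to2\pi/\sqrt m$. When $c\to1$, solving for $C_1,C_2$ shows that the coefficient of the more singular power tends to 0. Thus $P\to\beta^2v^2((2/v)^e-1)$ with $e=\min(m,2)/\beta$, and $\phi\to2\pi/(\beta e)$.
\proofend

\begin{theorem} \label{thm:class}
Up to $SL(2,\R)$ and shifts of the parameter, the critical curves of $\B$ in $\Cn$ are the following:
\begin{itemize}
\item the $n$-fold central ellipse;
\item if $a=\frac13$, all $n$-fold ellipses in $\Cn$, with the origin anywhere inside;
\item exactly one curve $\g_{k,n}$ for each integer $k$ with $k/n\in I_a$.
\end{itemize}
The curve $\g_{k,n}$ comes from the orbit of \eqref{eq:force} with $\nu=k/n$. It is invariant under the rotation through $2\pi n/k$, and its centroaffine curvature has $k$ maxima.
\end{theorem}

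\proof
If $a=1$, Proposition \ref{prop:Q} says that $Q(\g)=1$. Otherwise $u=1/r$ satisfies Binet's equation
$$
u_{\theta\theta}=u\,(\ell^{-2}u^{-m}-1).
$$
If $\frac12<a<1$, then $m<0$ and the bracket increases with $u$. It is non-positive at the maximum of $u$ and non-negative at the minimum, so $u$ is constant. If $a=\frac12$, the bracket is constant, and again the positive periodic function $u$ is constant.

If $a=\frac13$, then $m=1$ and \eqref{eq:force} is the Kepler problem. Its closed orbits are the ellipses with a focus at the origin, and any interior point of an ellipse can be made a focus by a linear map.

In the remaining cases, a non-circular orbit closes up after $k$ radial periods and $n$ turns if and only if $\nu=k/n$. Now apply Lemma \ref{lm:angle}.
\proofend

\section{Critical curves in symplectic space} \label{sec:space}

In \cite{AT} the problem is first reduced to a plane, with the parameterization left free, and the centroaffine parameterization is imposed afterwards. If one imposes it already in $\R^{2d}$, non-planar solutions appear.

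\begin{theorem} \label{thm:space}
The critical curves of $\B$ in $\R^{2d}$, among curves in centroaffine parameterization with a given period, are exactly the curves
$$
\g=\g_1+\sqrt{Q(\g_1)}\;e .
$$
Here $\g_1$ is a critical curve in a linear symplectic plane, $Q$ is its quadratic form, and $e$ is any vector symplectically orthogonal to this plane. If $e\neq0$, then $\g$ lies in an affine plane if and only if $\g_1$ is one of the ellipses of Theorem \ref{thm:class}.
\end{theorem}

\proof
In an arbitrary parameterization the functional is $\int\omega(\g',\g'')^a\,\omega(\g,\g')^{1-3a}dt$ and the constraint is $\int\omega(\g,\g')\,dt=T$. Let $\lambda$ be a Lagrange multiplier for $\B/a$. Put $F=p^{a-1}$ and $\Lambda=\frac{1-3a}{a}p^a-\lambda$. The variation in the direction of a vector field $v$ is
$$
\int\Big(F\big(\omega(v',\g'')+\omega(\g',v'')\big)+\Lambda\big(\omega(v,\g')+\omega(\g,v')\big)\Big)dt=-\int\omega(v,\mathcal D\g)\,dt,
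$$
where $\mathcal Dy=(2Fy''+F'y')'-2\Lambda y'-\Lambda'y$. So $\g$ is critical if and only if $\mathcal D\g=0$ for some $\lambda$.

Such a curve lies in the span of $\g(0),\g'(0),\g''(0)$, on which $\omega$ has rank 2. Thus $\g=\g_1+fe$, where $\g_1$ lies in a symplectic plane and $e$, possibly zero, is orthogonal to that plane. The curve $\g_1$ is in centroaffine parameterization, has the same $p$, and satisfies $\mathcal D\g_1=0$. Hence it is critical, and $F=Q(\g_1)$.

Next we claim that
$$
\mathcal Dy=2F^{-1/2}\big(F^{3/2}(y''+py)\big)' .
$$
Indeed, the difference of the two sides is an operator of order at most one that annihilates both components of $\g_1$. The function $r=\sqrt{Q(\g_1)}$ satisfies $r''+pr=(\det Q)\,r^{-3}$. So the kernel of $\mathcal D$ is spanned by $r$ and the components of $\g_1$. We may therefore write $f$ as a multiple of $r$ plus a linear function of $\g_1$, and absorb the latter by tilting the plane. This gives the stated form. Conversely, all curves of this form satisfy $\mathcal D\g=0$.

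For $e\ne0$, the curve lies in an affine plane if and only if $\mathcal D1=0$. This means that $p^{(3a-1)/2}$ is constant, that is, $a=\frac13$ or $p$ is constant.
\proofend

\begin{remark}
{\rm For $a=\frac13$ we recover the description of Kepler orbits as projections of plane sections of a cone \cite{Gi}. We also note that $\B$ admits no non-trivial bounds when $d\ge2$. The curve $(\alpha e^{\pm it},\beta e^{\pm2it})$ in $\C^2$, with $\pm\alpha^2=1-s$ and $\pm2\beta^2=s$, is in centroaffine parameterization and has $p\equiv1+3s$, an arbitrary positive constant. From now on we stay in the plane.}
\end{remark}

\section{Second order deformations of critical curves} \label{sec:index}

Let $\g\in\Cn$ be critical, let $p^{a-1}=|z|^2$ as above, and let $H=-d^2/dt^2-p$ act on $T$-periodic functions with values in $\C=\R^2$. Consider a family of closed potentials $p+\eps q+\eps^2q_2+\dots$ with solutions $z+\eps\eta+\eps^2\eta_2+\dots$. Then
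$$
H\eta=qz,\qquad H\eta_2=q\eta+q_2z .
$$
Pairing the second equation with $z$ gives $\int q_2p^{a-1}dt=-\int q\langle z,\eta\rangle\,dt$. Therefore the coefficient of $\eps^2$ in $\B/a$ is
\begin{equation} \label{eq:hess}
\mathcal H(q)=\int\Big(\frac{a-1}2\,p^{a-2}q^2-q\langle z,\eta\rangle\Big)dt .
\end{equation}
This is a positive multiple of the Hessian of $\M$.

For $a\ne1$ let $\sigma=\pm1$ be the sign of $a-1$. We define the \emph{index} $\ind\g$ and the \emph{nullity} $\nul\g$ as those of $\sigma\mathcal H$. We shall see that $\sigma\mathcal H$ is positive on a subspace of finite codimension. So a local extremum has index 0, and it is a minimum of $\M$ if $a>1$ and a maximum if $a<1$. Since we work with potentials, the action of $SL(2,\R)$ is already factored out.

We compare $\mathcal H$ with the Hessian of the action $\int(\frac12|z'|^2-V)\,dt$ on $T$-periodic loops. The latter is given by the operator
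$$
S\eta=H\eta-2b|z|^{2b-2}\langle z,\eta\rangle z .
$$
The comparison is a version of the Birman--Schwinger principle.

\begin{lemma} \label{lm:BS}
One has $\nul\g=\nul S-1$, and
$$
\ind\g=\begin{cases}\ind S-4n-1 & \text{if } a>1,\\ 4n-2-\ind S-\nul\g & \text{if } a<1.\end{cases}
$$
\end{lemma}

\proof
All non-zero solutions of $y''+py=0$ are periodic with $2n$ zeros, so the scalar periodic problem has $2n-1$ negative eigenvalues. Thus $\ind H=4n-2$. The kernel of $H$ is the 4-dimensional space of linear images of $z$.

Put $h=\sqrt{2|b|}\,|z|^{b-1}$ and $R\eta=h\langle z,\eta\rangle$, and let $S_s=H-sR^*R$, so that $S=S_\sigma$. The space $R(\ker H)$ consists of the functions $hQ(z)$, and $\ker H\cap\ker R=\R\,iz$. Let $\Pi$ be the orthogonal projection of $L^2$ onto $Y=R(\ker H)^\perp$. For $f\in Y$ we have $R^*f\perp\ker H$, so $K=\Pi RH^{-1}R^*$ is a compact self-adjoint operator on $Y$. The tangent vectors are $q=hf$ with smooth $f\in Y$, and \eqref{eq:hess} becomes
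$$
\sigma\mathcal H(q)=\langle f,(1-\sigma K)f\rangle_{L^2}.
$$

For $s\ne0$, the map $R$ sends $\ker S_s$ onto $\ker(1-sK)$ with kernel $\R\,iz$. Indeed, let $S_s\eta=0$ and $f=R\eta$. Then $H\eta=sR^*f$, so $f\in Y$ and $f=sKf$. Conversely, if $f=sKf$, then $f=sRH^{-1}R^*f+R\eta_0$ with $\eta_0\in\ker H$, and $\eta=sH^{-1}R^*f+\eta_0$ is a preimage of $f$ in $\ker S_s$. In particular these eigenfunctions are smooth, and the formula for the nullity holds.

Now restrict $S_s$ to $(iz)^\perp$. Its nullity $d(s)$ is $\dim\ker(1-sK)$ for $s\ne0$, and $d(0)=3$. Its eigenvalues are continuous and non-increasing in $s$, and $d(s)\neq0$ for only finitely many $s\in[-1,1]$. Hence
$$
\ind S_{s_2}-\ind S_{s_1}=\sum_{s_1\le s<s_2}d(s).
$$
On the other hand, $\ind\g=\sum_{0<s<1}d(\sigma s)$. Take $(s_1,s_2)=(0,1)$ if $\sigma=1$, and $(s_1,s_2)=(-1,0)$ if $\sigma=-1$.
\proofend

The non-degeneracy in the next lemma was observed, in Hamiltonian terms, in \cite{BDF}. For the index of Kepler orbits see \cite{KOP}.

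\begin{lemma} \label{lm:action}
For $\g=\g_{k,n}$ one has $\nul S=2$. The index of $S$ is $2k-2$ if $\frac13<a<\frac12$, and $2k-1$ otherwise.
\end{lemma}

\proof
Up to a time shift, a loop near $z$ is described by two $2\pi n$-periodic functions $r(\theta)$ and $w(\theta)=dt/d\theta$ with $\int w\,d\theta=T$. On this hyperplane the action differs by a constant from
$$
\mathcal S_E(r,w)=\int\Big(\frac{r_\theta^2+r^2}{2w}+(E-V(r))\,w\Big)d\theta .
$$
A closed orbit of energy $E$ is an unconstrained critical point of $\mathcal S_E$. Let $G$ be the Hessian of $\mathcal S_E$ at $z$. With $w_*^2=(r_\theta^2+r^2)/(2E-2V)$ we have
$$
\mathcal S_E=\mathcal J(r)+\int\frac{E-V}{w}(w-w_*)^2d\theta,\qquad \mathcal J(r)=\int\sqrt{2(E-V)(r_\theta^2+r^2)}\,d\theta .
$$
Since $w=w_*$ on the orbit, $G$ has the same index and nullity as the Hessian $\mathcal J''$ of the Maupertuis length.

Put a maximum of $r$ at $\theta=0$. Then $\mathcal J''$ is a Sturm--Liouville form with even coefficients, so it splits into the Dirichlet and Neumann problems on $[0,\theta_1]$, where $\theta_1=\pi n=k\phi/2$. The Jacobi field $r_\theta$ vanishes at both ends and $k-1$ times inside. Thus the Dirichlet problem has index $k-1$ and nullity 1.

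For the Neumann problem, vary the maximal radius $r_+$ at fixed energy, keeping the maximum at $\theta=0$, and let $\xi=\partial r/\partial r_+$. This Jacobi field has $\xi(0)=1$ and $\xi_\theta(0)=0$. By Sturm separation it has $k$ zeros in $(0,\theta_1)$. The equations $E=V(r_\pm)+\ell^2/2r_\pm^2$ give $d\ell/dr_+<0$ and $dr_-/dr_+<0$, so $d\rho/dr_+>0$. Differentiating $r_\theta(k\phi/2)=0$ yields
$$
\xi_\theta(\theta_1)=-\frac k2\,\frac{d\phi}{dr_+}\,r_{\theta\theta}(\theta_1).
$$
The Wronskian of $\xi$ and $r_\theta$ keeps its sign, so $\xi r_{\theta\theta}$ is negative at $\theta_1$, as it is at $0$. Hence $\xi\xi_\theta$ has at $\theta_1$ the sign of $d\phi/d\rho$. By Sturm's oscillation theorem the Neumann problem is non-degenerate, with index $k$ if this sign is positive and $k+1$ if it is negative. By Lemma \ref{lm:angle},
$$
\nul G=1,\qquad \ind G=\begin{cases}2k-1&\text{if } a>1\text{ or }\frac13<a<\frac12,\\ 2k&\text{if } a<\frac13.\end{cases}
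$$

It remains to fix the period. By \eqref{eq:scale}, $(\lambda r,\lambda^{-b}w)$ is a critical point of $\mathcal S_{\lambda^{m-2}E}$. Differentiating at $\lambda=1$ and writing $\zeta=(r,-bw)$, we get
$$
G\big(\zeta,(\delta r,\delta w)\big)=-(m-2)E\int\delta w\,d\theta,\qquad G(\zeta,\zeta)=(m-2)E\,bT .
$$
The virial identity $\int|z'|^2dt=\int r^{m-2}dt$ gives $(m-2)ET=\frac m2\int r^{m-2}dt>0$. So the hyperplane $\int\delta w\,d\theta=0$ is the $G$-orthogonal complement of $\zeta$, and $G(\zeta,\zeta)$ has the sign of $b$. Restriction to the hyperplane keeps the nullity. It keeps the index if $a>1$, and lowers it by one if $a<1$. Time shifts add one to the nullity.
\proofend

\begin{theorem} \label{thm:index}
Let $a\ne1$. The curve $\g_{k,n}$ has index
$$
2|k-2n|-1\quad\text{if }\tfrac13<a<\tfrac12,\qquad\quad 2|k-2n|-2\quad\text{otherwise}.
$$
The kernel of its Hessian is spanned by the shift of the parameter, so $\g_{k,n}$ is infinitesimally rigid. A critical $n$-fold ellipse has index
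$$
2\,\#\{k\ge1:\ (k^2-4n^2)(k^2-mn^2)<0\}.
$$
Its nullity is $2$ if $mn^2$ is the square of a positive integer, and $0$ otherwise. For $a=1$ the Hessian at the ellipse is indefinite.
\end{theorem}

\proof
The statements about $\g_{k,n}$ follow from Lemmas \ref{lm:BS} and \ref{lm:action}, because $k>2n$ for $a>1$ and $k<2n$ for $a<\frac12$.

At $z=e^{it}$ the tangent space has the basis $\cos\alpha t,\sin\alpha t$, where $\alpha=k/n\neq0,2$. For these functions $q$, solving $H\eta=qz$ gives $\langle z,\eta\rangle=q/(\alpha^2-4)$. So $\mathcal H$ is diagonal, with entries
$$
\frac{a-1}2-\frac1{\alpha^2-4}.
$$
For $a=1$ they take both signs, and for $a\ne1$ they equal $\frac{a-1}2\cdot\frac{\alpha^2-m}{\alpha^2-4}$. For $a=\frac13$ the non-central ellipses reduce to the central one, since translations preserve $L$ and $A$.
\proofend

\section{The critical values} \label{sec:values}

Let $z''=-pz$ be an orbit of any attracting central force, with radial period $\tau$ and angle $\phi=2\pi/\nu$. Put
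$$
\mu=\Big(\frac\tau\phi\Big)^2\Big(\frac1\tau\int_0^\tau p^a\,dt\Big)^{1/a}.
$$
This number does not change when space and time are rescaled. If the orbit is closed, $\mu$ is the value of $\M$ on the normalized curve. For the orbits of \eqref{eq:force} we obtain a function $\mu_a(\nu)$ on $I_a$, given by quadratures, and $\M(\g_{k,n})=\mu_a(k/n)$. In the circular limit $\nu\to\sqrt m$ we have $\mu_a\to1$.

\begin{lemma} \label{lm:mu}
On $I_a$ the function $\mu_a(\nu)$ strictly increases, and $\mu_a(\nu)/\nu^2$ strictly decreases.
\end{lemma}

\proof
Scale the orbits so that $\tau=1$. Then $z(t+1)=e^{i\phi}z(t)$, and by Lemma \ref{lm:angle} the orbits depend smoothly on $\phi$. Denote $\partial/\partial\phi$ by a dot. By the virial identity,
$$
B:=\int_0^1p^a\,dt=\int_0^1|z|^{2b+2}dt=\int_0^1|z'|^2dt=\int_0^1r'^2dt+\ell\phi .
$$
Since $\dot z(1)=e^{i\phi}(\dot z(0)+iz(0))$, integration by parts gives
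$$
\dot B=2\int_0^1\langle z',\dot z'\rangle\,dt=2\ell+2\int_0^1|z|^{2b}\langle z,\dot z\rangle\,dt=2\ell+\frac{\dot B}{b+1}.
$$
Thus $\dot B=2a\ell$. As $\mu_a=\phi^{-2}B^{1/a}$, we conclude that
$$
\frac{d\log\mu_a}{d\log\nu}=2-\frac{2\ell\phi}{B}\in(0,2).
$$
\proofend

Now let $a<\frac12$, so that $-2<b<0$. We need the limit of $\mu/\nu^2$ at a collision, also when the force is softened near the origin. For $\eps\ge0$ let $X(s)$ be either $s+\eps$ or $\max(s,\eps)$, and consider
\begin{equation} \label{eq:soft}
z''=-pz,\quad p=X(|z|^2)^b,\qquad z(0)=1,\quad z'(0)=i\ell,\quad 0<\ell<X(1)^{b/2}.
\end{equation}
The function $s^2X(s)^b$ increases from 0, so the effective potential again has a single critical point, and it tends to $+\infty$ at the origin. Hence $r$ oscillates between some $r_->0$ and $1$, and $\tau,\phi,\mu$ are continuous in $(\eps,\ell)$.

For $\eps=\ell=0$ the solution falls along a line to the origin. Let $\tau_0/2$ be the time of this fall, and define
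$$
c_a=\Big(\frac{\tau_0}{2\pi}\Big)^2\Big(\frac2m\Big)^{1/a},\qquad\text{where}\quad \tau_0=2\int_0^1\sqrt{\frac{m-2}{2(1-r^{m-2})}}\;dr .
$$
For $0<a<\frac12$, the substitution $x=r^{2-m}$ gives, with $\mathrm B$ the Beta function,
\begin{equation} \label{eq:ca}
c_a=\frac{1-a}{4\pi^2a}\Big(\frac{1-a}{1-2a}\Big)^{1/a}\,\mathrm B\Big(\frac1{2a},\frac12\Big)^2 .
\end{equation}
In particular, $c_{1/3}=1$, and $c_a\to\infty$ as $a\to\frac12$. The number $4\pi^2c_a$ is the constant of Egorov and Kondrat'ev \cite{EK} for the Dirichlet problem.

\begin{lemma} \label{lm:coll}
For the solutions of \eqref{eq:soft}, $\mu/\nu^2\to c_a$ as $(\eps,\ell)\to(0,0)$.
\end{lemma}

\proof
Along the fall, $rr'$ vanishes at both ends. Hence $\int r^{m-2}dt=\int r'^2dt=\frac2{m-2}\int(1-r^{m-2})\,dt$, and the mean value of $p^a=r^{m-2}$ is $2/m$. So we must show that $\tau$ and $\int_0^\tau p^adt$ converge to twice their values for the fall. For each $\delta>0$, the arc from $r=1$ to $r=\delta$ converges to the corresponding part of the fall. It remains to show that the arc from $r=\delta$ to $r=r_-$ contributes little.

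Put $F=|z|^2$ and $X=X(F)$, so that $p^a=X^{b+1}$. We use conservation of energy, together with $X(s)\ge s$ and $0\le X'(s)\le1$:
$$
\frac{F''}2=|z'|^2-pF=\ell^2+\int_F^1X(s)^bds-FX^b\ \ge\ \int_X^1x^bdx-X^{b+1}=\frac{1-(b+2)X^{b+1}}{b+1}.
$$
Since $b+2>0$, for either sign of $b+1$ there is a constant $C$ such that $1+p^a\le CF''$ whenever $X$ is small enough. Therefore, for small $\delta$ and $\eps$, the integral of $1+p^a$ over the inner arc is at most the value of $C|F'|$ at $r=\delta$. As $(\eps,\ell)\to(0,0)$, this value tends to $2C\delta\big(\int_{\delta^2}^1x^bdx\big)^{1/2}$. The last expression tends to 0 with $\delta$, because $b>-2$.
\proofend

For $\eps=0$, the limit $\ell\to0$ is the limit $\rho\to\infty$, in which $\nu\to\min(m,2)$. Combining the two lemmas, we obtain for all $\nu\in I_a$:
\begin{equation} \label{eq:compare}
\begin{aligned}
&\mu_a(\nu)<1 &&\text{if } a>1,\\
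&1<\mu_a(\nu)<\min(m,2)^2c_a\quad\text{and}\quad c_a<\mu_a(\nu)/\nu^2<1/m &&\text{if } a<\tfrac13,\\
&\mu_a(\nu)<1<1/m<c_a &&\text{if } \tfrac13<a<\tfrac12 .
\end{aligned}
\end{equation}

\section{Sharp inequalities} \label{sec:sharp}

The space $\Cn$ is not compact, so the critical values alone do not bound $\M$. We restore compactness by putting obstacles on $p$. The price is that the quadratic form in the Euler--Lagrange equation might no longer be definite. The next lemma excludes this. Its proof uses the identity behind the centroaffine four-vertex theorem of Ghys, compare \cite{OT}.

\begin{lemma} \label{lm:key}
Let $g:\R\to\R$ be monotone, with $sg(s)$ locally Lipschitz. Let $p$ be a non-constant closed potential such that $p=g(Q(\g))$ almost everywhere, for a quadratic form $Q$. Then $Q$ is definite. If $Q$ is positive definite and $g$ is non-increasing, then $Q(\g)$ has at most $2n-1$ maxima on $\R/T\Z$.
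\end{lemma}

\proof
Put $F=Q(\g)$ and let $G$ be a primitive of $g$. The function $Q(\g')+G(F)$ is a constant $C$, so
$$
F''=2Q(\g')-2pF=2\big(C-G(F)-Fg(F)\big).
$$
The right-hand side is locally Lipschitz in $F$, and $F$ is periodic and non-constant. Let $\tau=T/k$ be its least period. After a shift, $F$ is even, decreases strictly on $[0,\tau/2]$, and has $F''(\tau/2)>0$. In particular, $F$ has $k$ maxima and $k$ minima.

The potential $p$ is then even and $\tau$-periodic. So $\g(t+\tau)=U\g(t)$, where $U\in SL(2,\R)$ preserves $Q$ and $U^k=\mathrm{Id}$. In a suitable Euclidean structure $U$ is a rotation, and the polar angle of $\g$ grows by $2\pi n/k$ on every interval of length $\tau$.

Suppose that $k\ge2n$. Then the zeros of any non-zero solution of Hill's equation are at least $\tau$ apart. Let $x,y$ be the even and odd solutions with $x(0)=y'(0)=1$. Both are positive on $(0,\tau/2)$. The function $D=x'y'+pxy$ satisfies $D(0)=0$ and $dD=xy\,dp$. Taking one-sided limits of $p$ at the endpoints, we get
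\begin{equation} \label{eq:D}
D(\tau/2)=\int_0^{\tau/2}xy\,dp\ne0,
\end{equation}
since $p$ is monotone and non-constant on $(0,\tau/2)$. If $k=2n$, then $U=-\mathrm{Id}$, so the even functions $x$ and $y'$ vanish at $\tau/2$. This contradicts \eqref{eq:D}. Hence $k>2n$, and $U$ is a rotation through an angle in $(0,\pi)$. A non-zero form preserved by such a rotation is definite.

If $Q$ is not definite, then either $F$ has $4n$ zeros, or it keeps its sign and has $2n$ zeros. In both cases $k\ge2n$, and we have just shown that this forces $Q$ to be definite. This proves the first claim.

Finally, let $Q$ be positive definite and $g$ non-increasing, and suppose that $k>2n$. Then the integral \eqref{eq:D} is positive. Since $F$ is even, $F=|z|^2$ with $z=\alpha x+i\beta y$ and $\alpha,\beta>0$. At $t=\tau/2$ we have $z'=i\Omega z$ for some real $\Omega$. Therefore, at this point, $D=(p-\Omega^2)xy$ and $0<F''=2(\Omega^2-p)F$. So $D(\tau/2)\le0$, a contradiction.
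\proofend

We use the following multiplier rule \cite[Theorem 6.1.1]{Cl}. Let $p$ be a local minimum of $\Phi$ on a closed convex subset $\mathcal K$ of a Banach space, subject to finitely many constraints $\Psi_i=0$, all functions being $C^1$ near $p$. Then there are $\lambda_0\in\{0,1\}$ and $\lambda_i\in\R$, not all zero, such that $(\lambda_0d\Phi+\sum\lambda_id\Psi_i)(\tilde p-p)\ge0$ for all $\tilde p\in\mathcal K$. Our constraint is $M(p)=\mathrm{Id}$, and by \eqref{eq:dM} its three multipliers are the coefficients of a quadratic form $Q$.

Put
$$
a_n^-=1-\frac{2n^2}{4n-1},\qquad a_n^+=1+\frac{2n^2}{4n+1}.
$$
For $n=1$ these are the thresholds $\frac13$ and $\frac75$ of \cite[Theorem 2]{AT}.

\begin{theorem} \label{thm:sharp}
The following bounds hold on $\Cn$, and all of them are sharp. Equality cases are listed up to $SL(2,\R)$ and shifts of the parameter.
\begin{enumerate}
\item If $a\le a_n^-$, then $\M\le1$. Equality holds only for the central ellipse, except that all ellipses give equality when $(a,n)=(\frac13,1)$.
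\item If $a_n^-<a<\frac1{2n+1}$, then $\M\le\mu_a(2-\frac1n)$, with equality only for $\g_{2n-1,n}$.
\item If $\frac1{2n+1}\le a<\frac12$ and $(a,n)\ne(\frac13,1)$, then $\M<(2-\frac1n)^2c_a$, with $c_a$ given by \eqref{eq:ca}.
\item If $1<a<a_n^+$, then $\M\ge\mu_a(2+\frac1n)$, with equality only for $\g_{2n+1,n}$.
\item If $a\ge a_n^+$, then $\M\ge1$, with equality only for the central ellipse.
\end{enumerate}
Moreover, $\inf\M=0$ for $a<1$, and $\sup\M=\infty$ for $a\ge\frac12$. Statements 4 and 5 remain true for star-shaped curves that are not locally convex, if $p$ is replaced by $p_+=\max(p,0)$.
\end{theorem}

\proof
Let $s>1$. If closed potentials converge weakly in $L^s$, then their fundamental solutions converge in $C^1$, by Gronwall's inequality and the Arzel\`a--Ascoli theorem. So the limit is closed. Together with the convexity or concavity of the integrand, this shows that the two extremal problems below have solutions.

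\medskip
\underline{The case $a>1$.} Fix $N\ge0$, and minimize $\int p_+^a\,dt$ among closed potentials $p\in L^a$ with $p\ge-N$. By the multiplier rule, a minimizer satisfies $\lambda_0p_+^{a-1}\ge Q(\g)$ almost everywhere, with equality where $p>-N$. A closed potential is positive on a set of positive measure, because $\int p|\g|^2dt=\int|\g'|^2dt$. Also, $Q(\g)$ has finitely many zeros unless $Q=0$. Hence $\lambda_0=1$ and $Q\ne0$. Thus $p=g(Q(\g))$, where $g(s)=s^b$ for $s>0$ and $g(s)=-N$ for $s\le0$.

By Lemma \ref{lm:key}, either $p\equiv1$, or $Q$ is definite and then necessarily positive. In both cases the minimizer is a smooth critical curve in $\Cn$. The condition $2+\frac1n\in I_a$ is equivalent to $a<a_n^+$. Since $N$ is arbitrary, statements 4 and 5 and their extension follow from Theorem \ref{thm:class}, Lemma \ref{lm:mu} and \eqref{eq:compare}.

\medskip
\underline{The upper bound for $a<\frac12$.} Put $\nu_n=2-\frac1n$, and let $\mu^*$ be the largest of the finitely many critical values of $\M$ on $\Cn$. We claim that
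\begin{equation} \label{eq:sup}
\sup_{\Cn}\M\le\max(\mu^*,\,\nu_n^2c_a).
\end{equation}
For $N>T^2$, let $p_N$ maximize the concave functional $\frac1a\int p^adt$, and hence $\M$, among closed potentials with $1/N\le p\le N$. The values $\M(p_N)$ are non-decreasing in $N$, and each curve in $\Cn$ is a competitor for large $N$. So it suffices to bound their limit along some sequence $N\to\infty$.

The multiplier rule in $L^\infty$ gives $\int(\lambda_0p_N^{a-1}-Q(\g))(\tilde p-p_N)\,dt\le0$ whenever $1/N\le\tilde p\le N$. If $\lambda_0=0$, then $p_N=1/N$ where $Q(\g)>0$, and $p_N=N$ where $Q(\g)<0$. Lemma \ref{lm:key} then forces $p_N$ to be one of the constants $N^{\pm1}$, which are not closed. Hence $\lambda_0=1$ and
$$
p_N=g(Q(\g)),\qquad g(s)=\max\big(1/N,\ \max(s,N^{1/b})^b\big).
$$
If $p_N\equiv1$ for arbitrarily large $N$, then \eqref{eq:sup} holds. Otherwise Lemma \ref{lm:key} shows that $Q$ is definite, and it is positive since $p_N$ is not constant. Thus $Q(\g)=|z|^2$, where $z''=-g(|z|^2)z$, and this orbit has $\nu\le\nu_n$.

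Let us show that the lower obstacle is not reached for large $N$. By Sturm comparison $p_N$ takes the value 1, so $r=1$ somewhere. Suppose that the maximal radius $r_+$ exceeds 2. Then $r$ drops from $r_+$ to $r_+/2$ in time less than $T$, and meanwhile $r''\ge-g(r_+^2/4)\,r_+$. Hence $g(r_+^2/4)\ge T^{-2}>1/N$, which gives $(r_+/2)^{2b}\ge T^{-2}$. So $1\le r_+\le C$ with $C$ independent of $N$, and $p_N>1/N$ for large $N$.

After the scaling \eqref{eq:scale} with $\lambda=1/r_+$, a rotation and a shift, $z$ therefore solves \eqref{eq:soft} with $X(s)=\max(s,\eps_N)$. Here $\eps_N=N^{1/b}/r_+^2\to0$, and the angular momentum $\ell_N$ lies in $(0,1)$. If $\ell_N\to0$ along a sequence, then $\M(p_N)\le\nu_n^2(c_a+o(1))$ along it, by Lemma \ref{lm:coll}. If $\ell_N$ stays away from 0, then so does $r$, because
$$
\frac{\ell_N^2}{r^2}\le|z'|^2\le1+\int_{r^2}^1x^bdx=o(r^{-2})\quad\text{as } r\to0 .
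$$
In that case neither obstacle is reached for large $N$. Then $p_N$ is critical by Proposition \ref{prop:Q}, and $\M(p_N)\le\mu^*$. This proves \eqref{eq:sup}.

\medskip
\underline{Comparison of the two terms in \eqref{eq:sup}.} Note that $a\le a_n^-$ is equivalent to $\nu_n\le\sqrt m$, and $a<\frac1{2n+1}$ is equivalent to $\nu_n<m$. We use \eqref{eq:compare} and $c_{1/3}=1$.

In case 1, all critical curves are ellipses, and $\nu_n^2c_a\le mc_a\le1=\mu^*$. In case 2, $\nu_n\in I_a$ and $\mu^*=\mu_a(\nu_n)>\nu_n^2c_a$. A maximizer is a critical curve, so Theorem \ref{thm:class} and Lemma \ref{lm:mu} give the equality cases.

In case 3 we have $\mu^*<\nu_n^2c_a$. Indeed, if $a<\frac13$, then $\mu^*<m^2c_a$ and $m\le\nu_n$. If $a\ge\frac13$, then $\mu^*=1$, while $c_a\ge1$ and $\nu_n\ge1$ are not both equalities. So the bound holds, and it is strict because it is not a critical value.

\medskip
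\underline{Sharpness in case 3.} Here every bounded non-circular orbit of \eqref{eq:force} has $\nu<\nu_n$. This follows from Lemma \ref{lm:angle} if $a\ne\frac13$, and from $\nu=1$ if $a=\frac13$. Consider \eqref{eq:soft} with $X(s)=s+\eps$, and fix a small $\delta>0$. At $(\eps,\ell)=(0,\delta)$ we have $\nu<\nu_n$.

For $\eps=\delta$ the force is smooth. As $\ell\to0$, the solution converges smoothly to the rectilinear oscillation between $1$ and $-1$. So $z(\tau)\to-1$, and $\mathrm{Re}\,z$ vanishes exactly once on $[0,\tau]$. Thus $\phi\to\pi$ and $\nu\to2>\nu_n$.

By continuity, $\nu=\nu_n$ at some $(\eps,\ell)\in[0,\delta]\times(0,\delta]$. This orbit closes up after $2n-1$ radial periods and $n$ turns, and gives a curve in $\Cn$. By Lemma \ref{lm:coll}, its value of $\M$ tends to $\nu_n^2c_a$ as $\delta\to0$.

\medskip
\underline{The remaining bounds.} Power means increase with the exponent, and $c_a\to\infty$ as $a\to\frac12$. Hence $\sup\M=\infty$ for $a\ge\frac12$. By the same monotonicity, it suffices to prove $\inf\M=0$ for $0<a<1$. A curve given by $r=1/u(\theta)$ has period $\int u^{-2}d\theta$ and $\B=\int u^{3a-2}(u_{\theta\theta}+u)^ad\theta$. Take the function $u$ of an $n$-fold triangle around the origin, and convolve it with a smooth positive approximate identity. Then $u$ converges uniformly, while $u_{\theta\theta}+u$ is positive, has bounded integral, and concentrates at finitely many points. By H\"older's inequality, $\B\to0$.
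\proofend

For $a=1$, monotonicity of the means gives $\inf\mathcal M_1=\lim_{a\downarrow1}\mu_a(2+\frac1n)$. For $a=\frac13$ we have $L^3=T^3\mathcal M_{1/3}=8\pi^2n^2A\,\mathcal M_{1/3}$. So Theorem \ref{thm:sharp} yields inequality \eqref{eq:affine}, which is sharp for all $n$ and strict for $n\ge2$.

\begin{corollary} \label{cor:local}
For every $a$ and $n$, each local extremum of $\B$ on $\Cn$ is a global one.
\end{corollary}

\proof
By Theorem \ref{thm:index} there are no local extrema for $a=1$. For $a\neq1$, the critical curves of index 0 are the ellipses with $a\le a_n^-$ or $a\ge a_n^+$, the curve $\g_{2n-1,n}$ with $a<\frac13$, and the curve $\g_{2n+1,n}$. These are the extremizers in Theorem \ref{thm:sharp}.
\proofend

\section{Answers and an open problem} \label{sec:answers}

Albers and Tabachnikov conjectured that a critical ``rounded $(j-1)$-gon'' exists for $a=\frac{j^2-2}{j^2-4}$, $j\ge3$. For this exponent $m=j^2$. By Theorem \ref{thm:class}, the simple critical curves other than ellipses are the $k$-fold symmetric ovals $\g_{k,1}$ with $3\le k\le j-1$. So the conjecture is true for every $j\ge4$. It fails for $j=3$: at $a=\frac75$ every simple critical curve is an ellipse, and the ``egg'' observed numerically in \cite{AT} is not an exact solution.

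We can also answer three of the four questions asked there.

\begin{itemize}
\item \emph{The minimal rotation number} of a non-conic critical curve is the least denominator of a fraction in $I_a$. For $a>1$ and for $a<0$ it equals
$$
\Big\lfloor\frac1{|\sqrt m-2|}\Big\rfloor+1,
$$
which is $2|a|+O(1)$ for large $|a|$. For $a=2,\frac52,3$ this gives $3,4,5$, as in Figure 4 of \cite{AT}. For $a=-2$ it gives 6, so the value 5 in the caption of Figure 1 there cannot belong to an exact solution.

\item \emph{Large exponents.} For fixed $n$ the problem becomes rigid. If $a\le a_n^-$ or $a\ge a_n^+$, all critical curves in $\Cn$ are ellipses, and they are global extremizers.

\item \emph{Duality.} The constant $\kappa$ in \eqref{eq:P} is invariant under $m\mapsto4/m$, that is, under $a\mapsto a^*$ with $\frac1a+\frac1{a^*}=3$. This is Bohlin's duality of power laws, one of the symmetries in the appendix of \cite{AT}. It exchanges $(-\infty,0)$ with $(0,\frac13)$, and $(1,\infty)$ with $(\frac13,\frac12)$. For fixed $\kappa$ and $c$, the solution of \eqref{eq:P} is proportional to $m$, so dual orbits satisfy $\nu^*=2\nu/m$. Hence the dual of $\g_{k,n}$ is closed if and only if $a$ is rational.
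\end{itemize}

The fourth question, on a gradient flow for $\B$, is not addressed here. Theorems \ref{thm:class} and \ref{thm:index} list the rest points of such a flow and their indices. Case 3 of Theorem \ref{thm:sharp} shows that some of its trajectories cannot converge in $\Cn$.

\end{document}
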